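\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ell}{\mathrm{L}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
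\newtheorem{cor}[thm]{Corollary}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Observability from Moving Sets]{A Geometric Characterization of Observability from Moving Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider observation systems
\[
\dot u(t)=-A(t)u(t),\qquad y(t)=u(t)|_{\Omega(t)},\qquad u(0)=u_0\in \Ell^p(\R^d),
\]
where $(A(t))$ is a uniformly strongly elliptic family of any order whose coefficients are bounded measurable functions of time. For final-state observability, uniform thickness of $(\Omega(t))$ is sufficient and mean thickness is necessary, but neither is equivalent to it. We introduce an intermediate condition, \emph{funnel thickness}. It implies observability from every measurable set $E$ of times, with a constant that depends on $E$ only through its measure. If almost every $\Omega(t)$ satisfies a measure density condition, then the converse holds as well. For such families the property is therefore independent of the operator, of its order, and of $p$. In contrast, we show that observability from the single set $E=[0,T]$ depends on the operator, already for autonomous operators of second order. The characterization extends to elliptic Ornstein--Uhlenbeck equations.
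\end{abstract}
\maketitle

\section{Introduction}

Let $T>0$ and $p,r\in[1,\infty]$. Let $A(t)=\sum_{\abs\alpha\le m}a_\alpha(t)\partial^\alpha$, $t\in[0,T]$, be uniformly strongly elliptic operators on $\R^d$, and let $\Omega(t)\subseteq\R^d$ be measurable sets. We study the system
\begin{equation}\label{eq:system}
\begin{aligned}
\dot u(t)&=-A(t)u(t),\quad t\in(0,T],\quad u(0)=u_0\in\Ell^p(\R^d),\\
y(t)&=u(t)|_{\Omega(t)},\quad t\in[0,T].
\end{aligned}
\end{equation}
Given a measurable set $E\subseteq[0,T]$, the question is for which families $(\Omega(t))$ all solutions satisfy the \emph{final-state observability estimate}
\begin{equation}\label{eq:obs}
\norm{u(T)}_{\Ell^p(\R^d)}\le C_\obs\,\bigl\lVert\, t\mapsto\norm{u(t)}_{\Ell^p(\Omega(t))}\bigr\rVert_{\Ell^r(E)} .
\end{equation}

For sets that do not move, the answer is thickness. This was proved for the heat equation in \cite{EV,WWZZ} and for strongly elliptic operators on $\Ell^p$ in \cite{GST}. For moving sets, Bombach, Gabel, Seifert, and Tautenhahn \cite{BGST} showed that \eqref{eq:obs} holds for every $E$ of positive measure if the sets $\Omega(t)$ are \emph{uniformly thick}. They also showed that \eqref{eq:obs} with $p,r<\infty$ forces the sets to be \emph{mean thick}, that is, thick on average over time. Corresponding results for Ornstein--Uhlenbeck equations in $\Ell^2$ are due to Beauchard, Egidi, and Pravda-Starov \cite{BEP}.

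In \cite[Remark~4.11]{BGST} it is asked whether mean thickness is sufficient, or whether some other condition on the sets is equivalent to observability. Alphonse and Martin \cite{AM} proved, for second order operators that are analytic in time, that mean thickness characterizes a weaker property, namely approximate null-controllability with uniform cost. Recently, Wang and Zhang \cite{WZ} showed that mean thickness does not imply \eqref{eq:obs} for the heat equation on $\R$. This leaves the second half of the question, which is the subject of the present article.

\subsection{Uniform Observability and Funnel Thickness}
We call \eqref{eq:system} \emph{uniformly observable} if, for every $\eps>0$, one constant $C_\obs$ serves in \eqref{eq:obs} for all $E$ with $\abs E\ge\eps$. This is the conclusion of \cite[Theorem~4.8]{BGST}, with the dependence on $E$ made uniform as in \cite{WZ}. It says that the final state can be recovered stably no matter at which times the sensors fail, as long as they work for a total time $\eps$.

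A \emph{funnel} is a family of concentric balls $\BB(x,R(t))$ whose radius is nonincreasing in time. Roughly, $(\Omega(t))$ is \emph{funnel-thick} if, in every sufficiently wide funnel, there is only a small set of times at which $\Omega(t)$ leaves a hole of size comparable to $R(t)$. Our main result, Theorem~\ref{thm:main}, can be summarized as follows.

\medbreak
\begin{center}
\begin{tabular}{p{0.88\textwidth}}
\emph{Funnel thickness implies uniform observability, for all operators $A(t)$ as above and all $p$ and $r$. Conversely, if almost every $\Omega(t)$ satisfies a measure density condition, then uniform observability for one operator and one pair $(p,r)$ implies funnel thickness.}
\end{tabular}
\end{center}
\medbreak

No regularity in time is assumed, either for the coefficients or for the sets. A funnel-thick family need not contain a single thick set. The condition also distinguishes the two directions of time: cascades of holes that shrink can destroy uniform observability, while the same holes in the opposite order do not.

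One may ask for such a theorem for the single time set $E=[0,T]$. We show that there is none (Proposition~\ref{prop:nogo}).

\medbreak
\begin{center}
\begin{tabular}{p{0.88\textwidth}}
\emph{There is a family of sets in $\R^2$, taking only three values, for which \eqref{eq:obs} with $E=[0,T]$ fails for $-\partial_1^2-\partial_2^2$ and holds for $-\partial_1^2-\nu\partial_2^2$ with small $\nu>0$.}
\end{tabular}
\end{center}
\medbreak

Thus, read as a request for a condition on the sets alone, the question of \cite{BGST} has a negative answer for $E=[0,T]$. For uniform observability, under the density condition, the answer is funnel thickness. We do not obtain an operator-dependent characterization for a single $E$, nor one for all $E$ without uniformity.

The proof of sufficiency replaces the fixed sequence of times in the Lebeau--Robbiano strategy \cite{LR,PW,AEWZ} by a sequence adapted to the solution and to a point in space. We follow the solution backward in time and move on whenever the logarithm of its amplitude has doubled, in the spirit of the doubling lemma of \cite{PQS}. These steps trace out a funnel, in which a Remez-type inequality \cite{Kov} applies. For necessity, we pass a solution from each hole to the next while the sensors are switched off. One such step is an approximate impulse control, obtained by duality as in \cite{PWX}. The underlying backward estimate is proved by analytic continuation in time, a classical method, cf.\ \cite{AN}.

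\subsection{Null-controllability}
Let $q\in(1,\infty)$ and consider
\begin{equation}\label{eq:control}
\dot v(t)=-A(t)v(t)+\1_E(t)\1_{\omega(t)}f(t),\qquad v(0)=v_0\in\Ell^q(\R^d).
\end{equation}
Its dual is \eqref{eq:system} with $p=q/(q-1)$, the transposed operators $A(T-t)'$, and $\Omega(t)=\omega(T-t)$. By the usual duality, Theorem~\ref{thm:main} therefore has the following consequence if almost every $\omega(t)$ satisfies the density condition. For every $\eps>0$, the system \eqref{eq:control} is null-controllable by controls in $\Ell^\infty(0,T;\Ell^q(\R^d))$, at a cost bounded uniformly over $\abs E\ge\eps$, if and only if $(\omega(T-t))$ is funnel-thick.

\subsection{Outline}
Section~\ref{sec:ops} collects kernel estimates. Section~\ref{sec:funnel} contains the definitions, the main theorem, and examples. Sufficiency is proved in Section~\ref{sec:suff} and necessity in Section~\ref{sec:nec}, which also treats the single time set $[0,T]$. Section~\ref{sec:OU} is devoted to Ornstein--Uhlenbeck equations.

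\section{Non-autonomous Elliptic Operators and Evolution Families}\label{sec:ops}

The following assumptions are in force throughout.

\begin{hypo}\label{hypo}
Let $m\ge2$ and $a_\alpha\in\Ell^\infty(0,T;\C)$ for $\abs\alpha\le m$. Set $\fa(t,\xi)\coloneqq\sum_{\abs\alpha\le m}a_\alpha(t)(\ii\xi)^\alpha$, and assume that there is $c_{\mathrm{ell}}>0$ with
\[
\re\sum_{\abs\alpha=m}a_\alpha(t)(\ii\xi)^\alpha\ge c_{\mathrm{ell}}\abs\xi^m,\qquad t\in[0,T],\ \xi\in\R^d.
\]
Assume also that $(t,x)\mapsto\1_{\Omega(t)}(x)$ is measurable.
\end{hypo}

In particular, $m$ is even. The evolution family of \eqref{eq:system} is
\[
U(t,s)f=p_{t,s}*f,\qquad p_{t,s}\coloneqq\cF^{-1}\exp\Bigl(-\int_s^t\fa(\tau,\cdot)\dd\tau\Bigr),\qquad 0\le s<t\le T,
\]
and $u(t)=U(t,0)u_0$; see \cite[Section~4]{BGST}. We also apply $U(t,s)$ to finite complex measures $h$, whose total variation is denoted by $\norm h$.

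The letters $C,c$ denote positive constants that depend only on $d$, $m$, $T$, $c_{\mathrm{ell}}$, and the norms $\norm{a_\alpha}_\infty$. Any further dependence is indicated. By Young's inequality for products, there are $0<b_0\le1\le b_1$ such that, for almost all $t$ and all $\xi,\xi'\in\R^d$,
\begin{equation}\label{eq:symbol}
\begin{aligned}
\re\fa(t,\xi+\ii\xi')&\ge b_0\abs\xi^m-b_1(1+\abs{\xi'}^m),\\
\abs{\fa(t,\xi+\ii\xi')}&\le b_1(1+\abs\xi^m+\abs{\xi'}^m).
\end{aligned}
\end{equation}
We put $m'\coloneqq m/(m-1)\in(1,2]$ and
\[
\Phi(\varrho,\delta)\coloneqq(\varrho^m/\delta)^{1/(m-1)},\qquad\varrho\ge0,\ \delta>0 .
\]
This function is decreasing in $\delta$, homogeneous of degree $m'$ in $\varrho$, and satisfies
\begin{equation}\label{eq:triangle}
\Phi(\varrho+\varrho',\delta)\le2\Phi(\varrho,\delta)+2\Phi(\varrho',\delta).
\end{equation}
The next lemma is a complex version of the standard Gaussian bound, cf.\ \cite[Lemma~A.2]{BGST}.

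\begin{lem}\label{lem:kernel}
Let $\delta,N,\alpha,\alpha'>0$, and let $\sigma$ be an entire function on $\C^d$ with
\[
\abs{\sigma(\xi+\ii\xi')}\le N\exp(-\alpha\del\abs\xi^m+\alpha'\delta\abs{\xi'}^m).
\]
Then $g\coloneqq\cF^{-1}\sigma$ extends to an entire function, and
\[
\abs{g(x+\ii y)}\le CN\delta^{-d/m}\exp\bigl(-c\,\Phi(\abs x,\delta)+C\,\Phi(\abs y,\delta)\bigr),
\]
where $C,c$ depend only on $d,m,\alpha,\alpha'$. In particular, $\norm g_{\Ell^1}\le CN$.
\end{lem}

\begin{proof}
Shifting the contour gives, for every $\xi'\in\R^d$,
\[
\abs{g(x+\ii y)}\le N\ee^{-x\cdot\xi'+\alpha'\delta\abs{\xi'}^m}\int_{\R^d}\ee^{\abs y\abs\xi-\alpha\delta\abs\xi^m}\dd\xi .
\]
We have $\abs y\abs\xi\le\alpha\delta\abs\xi^m/2+C\Phi(\abs y,\delta)$. Now choose $\xi'$ in the direction of $x$, with length $(\abs x/(2\alpha'\delta))^{1/(m-1)}$.
\end{proof}

By \eqref{eq:symbol} and Lemma~\ref{lem:kernel}, there are constants $c_0,C_0>0$ with
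\begin{equation}\label{eq:gauss}
\abs{p_{t,s}(x+\ii y)}\le C_0(t-s)^{-d/m}\exp\bigl(-c_0\Phi(\abs x,t-s)+C_0\Phi(\abs y,t-s)\bigr).
\end{equation}
Hence $\norm{p_{t,s}}_{\Ell^1}\le C$ and, for all $p\in[1,\infty]$ and $\varrho\ge0$,
\begin{equation}\label{eq:tail}
\norm{p_{t,s}}_{\Ell^p(\{\abs x\ge\varrho\})}\le C(t-s)^{-d/m}\ee^{-c_0\Phi(\varrho,t-s)/2}.
\end{equation}

\section{Funnel Thickness}\label{sec:funnel}

We first localize the notion of thickness and then let the ball and the scale vary in time.

\begin{defn}[Funnel Thickness]\label{defn:funnel}
\begin{enumerate}[(a)]
\item A measurable set $\omega\subseteq\R^d$ is \emph{$(\varrho,\rho)$-thick in a ball $B$} if $\abs{\omega\cap B'}\ge\rho\abs{B'}$ for every ball $B'\subseteq B$ of radius $\varrho$.
\item A \emph{funnel of width at least $K$} is a pair $(x,R)$ consisting of a point $x\in\R^d$ and a nonincreasing function $R\colon(0,T)\to[K,\infty)$.
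\item The family $(\Omega(t))$ is \emph{funnel-thick} if, for every $\eps>0$, there is $\rho\in(0,1)$ with the following property. For every $\eta\in(0,1)$ there is $K>0$ such that all funnels $(x,R)$ of width at least $K$ satisfy
\begin{equation}\label{eq:funnel}
\bigl\lvert\{t\in(0,T):\Omega(t)\text{ is not $(\eta R(t),\rho)$-thick in }\BB(x,R(t))\}\bigr\rvert\le\eps .
\end{equation}
\end{enumerate}
\end{defn}

The set in \eqref{eq:funnel} is measurable, because it suffices to test a countable dense set of positions of $B'$ relative to $\BB(x,R(t))$. A packing argument shows that, if $\omega$ is $(\varrho,\rho)$-thick in $B$, then
\begin{equation}\label{eq:packing}
\abs{\omega\cap B'}\ge4^{-d}\rho\abs{B'}\qquad\text{for all balls $B'\subseteq B$ of radius at least $\varrho$}.
\end{equation}

\begin{defn}[Measure Density Condition]
A measurable set $\omega\subseteq\R^d$ satisfies the \emph{measure density condition} if there are $L,\rho>0$ such that $\abs{\omega\cap\BB(y,\varrho)}\ge\rho\abs{\BB(y,\varrho)}$ for almost all $y\in\omega$ and all $\varrho\ge L$.
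\end{defn}

This condition does not restrict the size of the holes of $\omega$. It holds for thick sets, for the empty set, for open convex cones, and for complements of convex sets. It is invariant under invertible linear maps.

\begin{thm}\label{thm:main}
Assume Hypothesis~\ref{hypo}.
\begin{enumerate}[(a)]
\item Let $(\Omega(t))$ be funnel-thick. Then, for every $\eps>0$, there is $C_\obs$ such that \eqref{eq:obs} holds for all $p,r\in[1,\infty]$, all $u_0\in\Ell^p(\R^d)$, and all measurable $E\subseteq[0,T]$ with $\abs E\ge\eps$.
\item Suppose that almost every $\Omega(t)$ satisfies the measure density condition, with constants that may depend on $t$. If \eqref{eq:system} is uniformly observable for one pair $p,r\in[1,\infty]$, then $(\Omega(t))$ is funnel-thick.
\end{enumerate}
\end{thm}

If $\Omega(t)$ is thick for almost every $t$, then the family is funnel-thick: discard a set of times of measure $\eps$ outside of which the thickness parameters are uniform. On the other hand, funnels with constant radius show that funnel-thick families are mean thick.

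In the examples below, $\omega$ is the complement of a family of balls, the \emph{holes}, whose concentric doubles are pairwise disjoint. Each hole is then surrounded by an annulus in $\omega$ of at least the same volume. Comparing volumes, we see that $\omega$ satisfies the measure density condition, and that
\begin{equation}\label{eq:holes}
\begin{gathered}
\text{if $\omega$ is not $(\eta R,2^{-d-1})$-thick in $\BB(x,R)$,}\\
\text{then a hole of radius greater than $\eta R/6$ meets $\BB(x,R)$.}
\end{gathered}
\end{equation}

\begin{example}
Let $J_n\subseteq[0,T]$ be measurable, and let the holes of $\Omega(t)$ be the balls $\BB(4^ne_1,n)$ with $t\in J_n$. Then \eqref{eq:system} is uniformly observable if and only if $\abs{J_n}\to0$.

Indeed, necessity follows by testing with constant funnels. Conversely, consider a funnel of width at least $K$. A hole as in \eqref{eq:holes} has $n>\eta K/6$ and $\abs{4^ne_1-x}\le(1+6/\eta)n$. For large $K$, at most one $n$ qualifies, so the measure in \eqref{eq:funnel} is at most $\sup_{n>\eta K/6}\abs{J_n}$.

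No rate of decay is needed. If every $t$ lies in infinitely many $J_n$, then no $\Omega(t)$ is thick.
\end{example}

\begin{example}[Direction of Time]
For $n\in\N$ and $1\le j\le n$, put $\varrho_{n,j}\coloneqq4^{n+j-1}$. Let $\Omega(t)$ have the hole
\[
\BB\bigl((100^n+4\varrho_{n,j})e_1,\varrho_{n,j}\bigr)\qquad\text{for }(j-1)T/n<t\le jT/n .
\]
This family is funnel-thick. For large $K$, the holes detected by \eqref{eq:holes} in a given funnel belong to a single large $n$. At most one $j$ is detected with $R(t)\le\varrho_{n,j}/2$, because this places $x$ within $3\varrho_{n,j}/2$ of the center of the hole. The remaining $j$ satisfy $\varrho_{n,j}/2<R(t)<6\varrho_{n,j}/\eta$. Since $R$ is nonincreasing and $\varrho_{n,j}$ increases in $j$, there are at most $1+\log_4(12/\eta)$ of them. Each $j$ contributes a time $T/n$.

The reversed family $(\Omega(T-t))$ is not funnel-thick. The funnel centered at $100^ne_1$ whose radius is eight times that of the current hole contains this hole at all times. So the first family is uniformly observable and the second is not.
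\end{example}

\section{Funnel Thickness Implies Observability}\label{sec:suff}

Set $w(y)\coloneqq(1+\abs y)^{-d-1}$. Part (a) of Theorem~\ref{thm:main} will follow from a pointwise estimate which does not refer to the family $(\Omega(t))$.

\begin{thm}\label{thm:pointwise}
Let $\eps\in(0,T)$ and $\rho\in(0,1)$. There is $\eta\in(0,1)$ such that, for every $K>0$, there is a constant $C_*$ with the following property. For all $p\in[1,\infty]$, $u_0\in\Ell^p(\R^d)$, and $x\in\R^d$, there are a funnel $(x,R)$ of width at least $K$ and a measurable set $Z\subseteq(0,T)$ with $\abs Z\le\eps$ such that
\begin{equation}\label{eq:pointwise}
\abs{u(T,x)}\le C_*\int_\omega w(y-x)\abs{u(s,y)}\dd y
\end{equation}
whenever $s\in(0,T)\setminus Z$ and $\omega$ is $(\eta R(s),\rho)$-thick in $\BB(x,R(s))$.
\end{thm}

We begin with a well-known consequence of Kovrijkine's lemma.

\begin{lem}\label{lem:remez}
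There is $C_d\ge2$ with the following property. Let $F$ be entire on $\C^d$, $x\in\R^d$, $\varrho>0$, and $N\ge1$, and suppose that $\abs{F(z)}\le\ee^N\abs{F(x)}$ for $\abs{z-x}\le4\varrho$. If $\omega\subseteq\BB(x,\varrho)$ is measurable and $\abs\omega\ge\rho\abs{\BB(x,\varrho)}>0$, then
\[
\abs{F(x)}\le(C_d/\rho)^{2N}\frac2{\abs\omega}\int_\omega\abs F .
\]
\end{lem}

\begin{proof}
By \cite[Lemma~1]{Kov}, there is an absolute constant $C$ such that the following holds. If $\varphi$ is entire on $\C$, $\abs{\varphi(0)}\ge1$, $\abs\varphi\le\ee^N$ on $\{\abs\zeta\le4\}$, and $S\subseteq[0,1]$ has positive measure, then
\[
\sup_{[0,1]}\abs\varphi\le(C/\abs S)^{N/\log2}\sup_S\abs\varphi .
\]
Let $\omega'\subseteq\omega$ be the set where $\abs F\le2\abs\omega^{-1}\int_\omega\abs F$, so that $\abs{\omega'}\ge\abs\omega/2$. Integration in polar coordinates yields a unit vector $e$ for which $S\coloneqq\{\zeta\in[0,1]:x+\varrho\zeta e\in\omega'\}$ has measure at least $\rho/(2d)$. If $F(x)\neq0$, apply the above to $\varphi(\zeta)=F(x+\varrho\zeta e)/F(x)$.
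\end{proof}

The next lemma treats a time interval on which the logarithm of the amplitude at most doubles.

\begin{lem}\label{lem:slot}
There are constants $\kappa\in(0,1)$ and $V\ge1$ such that, for all $\beta,\rho\in(0,1)$, there are $\vartheta\in(0,1/4]$ and $H_*\ge1$ with the following property. Let $u$ be a solution, $0<t-\delta<t\le T$, and $x\in\R^d$. Assume that $H\coloneqq\log\abs{u(t,x)}\ge H_*$ and
\begin{equation}\label{eq:doubling}
\abs{u(t-\delta,y)}\le\exp\bigl(2H+\kappa\Phi(\abs{y-x},\delta)\bigr),\qquad y\in\R^d .
\end{equation}
Put $R\coloneqq(H^{m-1}\delta)^{1/m}$. Then, for every $s\in[t-(1-\beta)\delta,t)$, there is a ball $B\subseteq\BB(x,VR)$ of radius $\vartheta R$ such that
\[
\int_{\omega\cap B}\abs{u(s,y)}\dd y\ge\tfrac12\,\ee^{H/4}\abs{\omega\cap B}
\]
for all measurable $\omega$ with $\abs{\omega\cap B}\ge\rho\abs B$.
\end{lem}

\begin{proof}
Set
\[
V_0\coloneqq\max\{1,8/c_0\},\qquad b\coloneqq1/(4V_0^2),\qquad\kappa\coloneqq\min\{c_0/8,b/4\},\qquad V\coloneqq6V_0 .
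\]
For $y\in\R^d$ we write $v(y)\coloneqq\abs{y-x}/R$, so that $\Phi(\abs{y-x},\delta)=Hv(y)^{m'}$. Throughout, $H_*$ is taken as large as needed.

We have $u(s)=p_{s,t-\delta}*u(t-\delta)$ and $\beta\delta\le s-(t-\delta)\le\delta$. Hence \eqref{eq:doubling}, \eqref{eq:triangle}, \eqref{eq:gauss}, and $2\kappa\le c_0/4$ show that $u(s,\cdot)$ is entire, with
\begin{equation}\label{eq:upper}
\abs{u(s,y+\ii y')}\le C\exp\bigl(2H+2\kappa Hv(y)^{m'}+C_0\Phi(\abs{y'},\beta\delta)\bigr).
\end{equation}
Next, $u(t)=p_{t,s}*u(s)$ and $t-s\le\delta$ give
\[
\ee^H\le C\sup_{y\in\R^d}\abs{u(s,y)}\exp\bigl(-\tfrac{c_0}2Hv(y)^{m'}\bigr).
\]
So there is $y_0$ with $\abs{u(s,y_0)}\ge c\exp(H+\frac{c_0}2Hv(y_0)^{m'})$. Comparison with \eqref{eq:upper} yields $\frac{c_0}4Hv(y_0)^{m'}\le H+C\le2H$, and thus $v(y_0)\le V_0$.

Consider the entire function
\[
F(z)\coloneqq u(s,z)\exp\Bigl(-\frac{bH}{R^2}\sum_{j=1}^d(z_j-x_j)^2\Bigr).
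\]
Then $\abs{F(y_0)}\ge c\,\ee^{3H/4}\ge\ee^{H/2}$. Since $2\kappa v^{m'}\le\frac b2(1+v^2)$ and $b\le1/4$, estimate \eqref{eq:upper} gives
\[
\abs{F(y)}\le\ee^{H(3-bv(y)^2/2)},\qquad\abs{F(y+\ii y')}\le\ee^{C_\beta H}\quad\text{for }\abs{y'}\le R,
\]
where $C_\beta\coloneqq4+C_0/\beta$. Therefore $\abs F$ attains its maximum over $\R^d$ at a point $x^*$, and
\[
\abs{F(x^*)}\ge\ee^{H/2},\qquad v(x^*)\le(5/b)^{1/2}\le5V_0 .
\]
The three lines theorem, applied to $\zeta\mapsto F(y+\zeta y'/\abs{y'})$ on the strip $0\le\operatorname{Im}\zeta\le R$, now shows that
\[
\abs{F(y+\ii y')}\le\abs{F(x^*)}\,\ee^{C_\beta H\abs{y'}/R},\qquad\abs{y'}\le R .
\]
Choose $\vartheta\le1/4$ with $8\vartheta C_\beta\log(C_d/\rho)\le1/4$, and let $B\coloneqq\BB(x^*,\vartheta R)$. Lemma~\ref{lem:remez} applies with $N=4\vartheta C_\beta H$ and gives
\[
\ee^{H/2}\le\ee^{H/4}\frac{2}{\abs{\omega\cap B}}\int_{\omega\cap B}\abs F .
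\]
As $\abs F\le\abs{u(s,\cdot)}$ on $\R^d$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Put $t_*\coloneqq\eps/4$, $\beta\coloneqq\eps/(4T)$, and $\gamma\coloneqq\eps/(12T)$. Take $\vartheta$ and $H_*$ from Lemma~\ref{lem:slot} for $\beta$ and $4^{-d}\rho$. Let $H_0\ge H_*$ be a large number, to be chosen independently of $u$ and $x$. We may assume that $u(T,x)\ne0$ and, by linearity, that $\abs{u(T,x)}=\ee^{H_0}$. Note that $u$ is bounded and uniformly continuous on $[t_*,T]\times\R^d$.

\emph{Step 1: Following the solution backward.} Let $(t_0,x_0)\coloneqq(T,x)$. Suppose that $t_k>t_*$, $x_k$, and $H_k=\log\abs{u(t_k,x_k)}$ have been defined. The function
\[
g(\delta)\coloneqq\max_{y\in\R^d}\abs{u(t_k-\delta,y)}\,\ee^{-\kappa\Phi(\abs{y-x_k},\delta)},\qquad0<\delta\le t_k-t_*,
\]
is continuous and tends to $\ee^{H_k}$ as $\delta\to0$. If $g(t_k-t_*)\le\ee^{2H_k}$, we set $\delta_k\coloneqq t_k-t_*$ and $t_{k+1}\coloneqq t_*$, and we stop. Otherwise, we choose $\delta_k<t_k-t_*$ with $g(\delta_k)=\ee^{2H_k}$, set $t_{k+1}\coloneqq t_k-\delta_k$, and let $x_{k+1}$ be a point at which the maximum is attained. In this case,
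\begin{equation}\label{eq:step}
H_{k+1}=2H_k+\kappa\Phi(\abs{x_{k+1}-x_k},\delta_k).
\end{equation}
Since $u$ is bounded, the procedure stops after finitely many steps. The intervals $[t_{k+1},t_k)$ partition $[t_*,T)$, and \eqref{eq:doubling} holds on each of them. Put $R_k\coloneqq(H_k^{m-1}\delta_k)^{1/m}$.

\emph{Step 2: Discarding short intervals.} Call $k$ \emph{good} if
\[
\delta_k\ge H_k^{-1/2}\qquad\text{and}\qquad\delta_k\ge\gamma\,2^{-(k-j)/2}\delta_j\quad\text{for all }j<k .
\]
The remaining intervals have total length at most
\[
\sum_kH_k^{-1/2}+\gamma\sum_j\delta_j\sum_{l\ge1}2^{-l/2}\le4H_0^{-1/2}+3\gamma T\le\eps/2
\]
if $H_0$ is large. Let $Z$ be the union of these intervals, of $(0,t_*)$, and of all intervals $[t_{k+1},t_{k+1}+\beta\delta_k)$. Then $\abs Z\le\eps$. For good $k$ and large $H_0$, we have
\begin{equation}\label{eq:Rk}
\max\{1,K\}\le H_k^{1/4}\le R_k\le T^{1/m}H_k .
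\end{equation}

\emph{Step 3: The funnel.} For $s\in[t_{k+1},t_k)$, define
\[
R(s)\coloneqq K+V\max_{j\le k}R_j+\sum_{j<k}\abs{x_{j+1}-x_j},
\]
and let $R(s)\coloneqq R(t_*)$ for $s<t_*$. Then $(x,R)$ is a funnel of width at least $K$, and $\BB(x_k,VR_k)\subseteq\BB(x,R(s))$ for $s\in[t_{k+1},t_k)$.

Let $k$ be good and $j=k-1-l$ with $l\ge0$. By \eqref{eq:step}, both $R_j$ and $\kappa\abs{x_{j+1}-x_j}$ are at most $(H_{j+1}^{m-1}\delta_j)^{1/m}$. Moreover, $H_{j+1}\le2^{-l}H_k$, and hence
\[
(H_{j+1}^{m-1}\delta_j)^{1/m}\le R_k\bigl(\gamma^{-1}2^{(l+1)/2-l(m-1)}\bigr)^{1/m}.
\]
The right-hand side is summable in $l$. Together with \eqref{eq:Rk}, this gives $R(s)\le\Lambda R_k$ for $s\in[t_{k+1},t_k)$, where $\Lambda\ge1$ depends only on $\gamma,\kappa,V$, and $m$. We set $\eta\coloneqq\vartheta/\Lambda$, which does not depend on $K$ or $H_0$.

\emph{Step 4: Conclusion.} Let $s\in(0,T)\setminus Z$, and let $\omega$ be $(\eta R(s),\rho)$-thick in $\BB(x,R(s))$. Then $s\in[t_k-(1-\beta)\delta_k,t_k)$ for a good $k$. The ball $B$ given by Lemma~\ref{lem:slot} lies in $\BB(x,R(s))$ and has radius $\vartheta R_k\ge\eta R(s)$. By \eqref{eq:packing}, $\abs{\omega\cap B}\ge4^{-d}\rho\abs B$. Consequently,
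\[
\int_\omega w(y-x)\abs{u(s,y)}\dd y\ge(1+\Lambda R_k)^{-d-1}\cdot\tfrac12\ee^{H_k/4}\cdot4^{-d}\rho\,\abs{\BB(0,\vartheta R_k)} .
\]
By \eqref{eq:Rk} and $H_k\ge H_0$, the right-hand side is at least $1$ if $H_0$ is large. This is \eqref{eq:pointwise} with $C_*=\ee^{H_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\abs E\ge\eps$. Take $\rho$ from Definition~\ref{defn:funnel} for $\eps/4$, then $\eta$ from Theorem~\ref{thm:pointwise} for $\eps/4$ and $\rho$, and then $K$ from Definition~\ref{defn:funnel}. For each $x$, estimate \eqref{eq:pointwise} holds with $\omega=\Omega(s)$ for all $s$ in a subset of $E$ of measure at least $\eps/2$. Hence
\[
\abs{u(T,x)}\le\frac{2C_*}\eps\int_E\bigl(w*\abs{\1_{\Omega(s)}u(s)}\bigr)(x)\dd s,\qquad x\in\R^d .
\]
The inequalities of Minkowski and Young give \eqref{eq:obs} for $r=1$ with $C_\obs=2C_*\norm w_{\Ell^1}/\eps$. The other values of $r$ follow from H\"older's inequality.
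\end{proof}

\begin{rem}
For a single set $E$, the same proof needs less. Estimate \eqref{eq:obs} holds as soon as there are $\eps,\rho>0$ such that, for every $\eta$, in every sufficiently wide funnel, $\Omega(t)$ is $(\eta R(t),\rho)$-thick in $\BB(x,R(t))$ on a subset of $E$ of measure at least $\eps$.
\end{rem}

\section{Observability Implies Funnel Thickness}\label{sec:nec}

The following theorem does not require the measure density condition.

\begin{thm}\label{thm:holes}
Suppose that there are $\eps,\eta\in(0,1)$ with the following property. For every $K$, there are a funnel $(x,R)$ of width at least $K$ and a measurable set $P\subseteq(0,T)$ with $\abs P\ge\eps$ such that, for $t\in P$, the ball $\BB(x,R(t))$ contains a ball of radius $\eta R(t)$ which meets $\Omega(t)$ in a null set.

Then there is $\eps'>0$ such that, for every $\gamma>0$, there are a measurable set $E$ with $\abs E\ge\eps'$ and $u_0\in\cS(\R^d)$ with
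\[
\norm{u(T)}_{\Ell^p(\R^d)}\ge c,\qquad\sup_{t\in E}\norm{u(t)}_{\Ell^p(\Omega(t))}\le\gamma\qquad\text{for all }p\in[1,\infty].
\]
\end{thm}

\subsection{Passing a Solution from One Ball to Another}

We use the two-constants theorem in the following form, see \cite[Section~4.3]{Ran}. Let $\varphi$ be holomorphic in a planar domain, with $\abs\varphi\le M$ throughout and $\abs\varphi\le\mu\le M$ on a segment. Then $\abs\varphi\le\mu^\theta M^{1-\theta}$, where $\theta$ is the harmonic measure of the segment in the slit domain.

\begin{lem}\label{lem:transfer}
For every $\eta\in(0,1)$, there is $C_\eta\ge1$ with the following property. Let $0\le s<s'<s''\le T$ with $\tau\coloneqq s''-s'\le D\coloneqq s'-s$. Let $B'\subseteq\BB(x,R)$ be a ball of radius $\eta R$, and put $G\coloneqq\Phi(R,D)$. Then, for every finite measure $g$ supported in $\BB(x,R)$, there is a finite measure $h$ supported in $\overline{B'}$ with
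\[
\norm h\le C\ee^{C_\eta G}\norm g,\qquad\norm{U(s'',s)h-U(s'',s')g}_{\Ell^1}\le C\ee^{-cG(\tau/D)^2}\norm g .
\]
\end{lem}

\begin{proof}
For $f\in\CC_0(\R^d)$ and $t<s''$, set $v(t,z)\coloneqq\int p_{s'',t}(y-z)f(y)\dd y$. We claim that
\begin{equation}\label{eq:backward}
\sup_{\BB(x,R)}\abs{v(s',\cdot)}\le C\ee^{-cG(\tau/D)^2}\norm f_\infty+C\ee^{C_\eta G}\sup_{B'}\abs{v(s,\cdot)} .
\end{equation}
Assume this for the moment. Then $(f,v(s,\cdot)|_{\overline{B'}})\mapsto\int v(s',\cdot)\dd g$ is a bounded functional on a subspace of $\CC_0(\R^d)\times\CC(\overline{B'})$. By the Hahn--Banach and Riesz theorems, it is represented by measures $\mu$ and $h$ with $\norm\mu\le C\ee^{-cG(\tau/D)^2}\norm g$ and $\norm h\le C\ee^{C_\eta G}\norm g$. This means that $U(s'',s')g=\mu+U(s'',s)h$, which is the assertion.

To prove \eqref{eq:backward}, let $\norm f_\infty=1$. Since $\abs v\le C$, we may assume that $\abs{v(s,\cdot)}\le\ee^{-C_\eta G}$ on $B'$.

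\emph{Step 1: Propagation in space.} Let $z$ be the center of $B'$ and $e$ a unit vector. By \eqref{eq:gauss}, the entire function $\zeta\mapsto v(s,z+R\zeta e)$ is bounded by $C\ee^{16C_0G}$ for $\abs\zeta<4$. It is bounded by $\ee^{-C_\eta G}$ on $[-\eta,\eta]$. The harmonic measure of this segment is at least some $\theta(\eta)>0$ for $\abs\zeta\le3$. With $C_\eta\coloneqq(16C_0+1)/\theta(\eta)$, the two-constants theorem gives
\begin{equation}\label{eq:space}
\abs{v(s,\cdot)}\le C\ee^{-G}\qquad\text{on }\BB(x,2R).
\end{equation}

\emph{Step 2: Propagation in time.} Put
\[
\psi(\xi)\coloneqq\int_s^{s'}\fa(t,-\xi)\dd t,\qquad\psi_1(\xi)\coloneqq\int_{s'}^{s''}\fa(t,-\xi)\dd t .
\]
Then $v(s',\cdot)$ and $v(s,\cdot)$ are obtained from $f$ by the Fourier multipliers $\ee^{-\psi_1}$ and $\ee^{-\psi-\psi_1}$, respectively. The polynomial $q(\xi)\coloneqq(\xi\cdot\xi)^{m/2}$ satisfies
\begin{equation}\label{eq:q}
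\bigl\lvert q(\xi+\ii\xi')-\abs\xi^m\bigr\rvert\le\tfrac14\abs\xi^m+C\abs{\xi'}^m .
\end{equation}
Fix $x'\in\BB(x,R)$, let $\zeta_0\coloneqq b_0\tau/2$, and define
\[
Y(\zeta)\coloneqq\bigl(\cF^{-1}\ee^{-(\zeta-\zeta_0)q-\psi_1}*f\bigr)(x'),\qquad\abs{\arg\zeta}<\pi/4 .
\]
Thus $Y(\zeta_0)=v(s',x')$. By \eqref{eq:symbol} and \eqref{eq:q}, at the point $\xi+\ii\xi'$ we have
\[
\re\bigl((\zeta-\zeta_0)q+\psi_1\bigr)\ge(\abs\zeta+\tau)\bigl(c\abs\xi^m-C\abs{\xi'}^m\bigr)-C .
\]
Hence $Y$ is holomorphic in the sector, and $\abs Y\le C$ there by Lemma~\ref{lem:kernel}.

Let $\lambda\coloneqq4b_1+1$ and $\zeta\in[\lambda D,2\lambda D]$. Then $Y(\zeta)=(g_\zeta*v(s,\cdot))(x')$, where $g_\zeta\coloneqq\cF^{-1}\ee^{-(\zeta-\zeta_0)q+\psi}$. Since $\zeta_0\le D$, estimates \eqref{eq:symbol} and \eqref{eq:q} give
\[
\re\bigl((\zeta-\zeta_0)q-\psi\bigr)\ge D\abs\xi^m-CD\abs{\xi'}^m-C .
\]
By Lemma~\ref{lem:kernel}, $\norm{g_\zeta}_{\Ell^1}\le C$ and $\int_{\abs y\ge R}\abs{g_\zeta}\le C\ee^{-cG}$. Together with \eqref{eq:space}, this shows that $\abs Y\le C\ee^{-cG}$ on $[\lambda D,2\lambda D]$.

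The map $\zeta\mapsto(\zeta/(\lambda D))^2$ sends the sector to the right half-plane and this segment to $[1,4]$. By Hopf's lemma, the harmonic measure of $[1,4]$ at a point $\varsigma\in(0,1/2]$ is at least $c\varsigma$. The image of $\zeta_0$ is such a point and is at least $c(\tau/D)^2$. The two-constants theorem therefore yields $\abs{Y(\zeta_0)}\le C\ee^{-cG(\tau/D)^2}$, which proves \eqref{eq:backward}.
\end{proof}

\subsection{Construction of Unobservable Solutions}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Note that $\eps\le T$. Let $C_{\eta/8}$ be the constant from Lemma~\ref{lem:transfer}, and set
\[
\beta\coloneqq\frac\eps{16T},\qquad\Lambda\coloneqq\frac{24T}\eps,\qquad\Gamma\coloneqq\frac{3C_{\eta/8}}\beta .
\]
Fix an integer $M\ge3/\beta$ with
\begin{equation}\label{eq:M}
\frac{c_0}2\Bigl(\frac\eta8\Bigr)^{m'}\Bigl(\frac M3\Bigr)^{1/(m-1)}\ge2\Gamma .
\end{equation}
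A large integer $N$ will be fixed in Step~2, depending only on $\Lambda,\Gamma,M$, and the operator. Finally, we take $K$ large, and we let $(x,R)$ and $P$ be as in the assumption.

\emph{Step 1: Choice of $E$.} The sets $I_k\coloneqq\{t:2^{k-1}<R(t)\le2^k\}$ are intervals, and larger $k$ correspond to earlier times. Call $k$ \emph{good} if
\[
\abs{P\cap I_k}\ge4\beta\abs{I_k}>0\qquad\text{and}\qquad\abs{I_j}\le\Lambda\,2^{(j-k)/4}\abs{I_k}\quad\text{for all }j>k .
\]
The intervals violating the first condition contain at most $4\beta T=\eps/4$ of the measure of $P$. Those violating the second have total length at most
\[
\Lambda^{-1}\sum_j\abs{I_j}\sum_{l\ge1}2^{-l/4}\le6T/\Lambda=\eps/4 .
\]
Passing to one residue class modulo $N$, we find good indices $k_1<\dots<k_n$ with $k_{i+1}-k_i\ge N$ and $\sum_i\abs{I_{k_i}}\ge\eps/(4N)$. We write
\[
R_i\coloneqq2^{k_i},\qquad\delta_i\coloneqq\abs{I_{k_i}},\qquad\tau_i\coloneqq\delta_i/M,\qquad\varrho_i\coloneqq\eta R_i/4 .
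\]

Divide $I_{k_i}$ into $M$ intervals of length $\tau_i$, and discard those that come closer than $\beta\delta_i$ to an endpoint. This removes a length of at most $3\beta\delta_i$. So one of the remaining intervals, say $J_i=(s_i+2\tau_i,s_i+3\tau_i)$, satisfies $\abs{P\cap J_i}\ge\beta\tau_i$.

Choose a $\varrho_i$-dense subset of $\BB(x,R_i)$ with at most $n_\eta$ points, where $n_\eta$ depends only on $d$ and $\eta$. For $t\in P\cap J_i$, the ball given by the assumption has radius greater than $2\varrho_i$. It therefore contains $\BB(z,\varrho_i)$ for one of these points $z$. Hence there is a ball $\BB(z_i,\varrho_i)\subseteq\BB(x,R_i)$ such that
\[
E_i\coloneqq\{t\in J_i:\abs{\Omega(t)\cap\BB(z_i,\varrho_i)}=0\}
\]
has measure at least $\beta\tau_i/n_\eta$. The set $E\coloneqq\bigcup_iE_i$ satisfies
\[
\abs E\ge\eps'\coloneqq\frac{\beta\eps}{4NMn_\eta},
\]
and $\eps'$ does not depend on $K$.

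\emph{Step 2: Comparison of consecutive scales.} Let $H_i\coloneqq\Gamma\,\Phi(R_i,\delta_i)$, so that $H_i\ge cK$. For $i<n$, put
\[
l\coloneqq k_{i+1}-k_i\ge N,\qquad D_i\coloneqq s_i-s_{i+1},\qquad G_i\coloneqq\Phi(R_{i+1},D_i).
\]
The positions of $J_i$ and $J_{i+1}$, the inequality $\beta\delta_i\ge3\tau_i$, and the goodness of $k_i$ give
\[
\tau_i+\beta\delta_{i+1}\le D_i\le\sum_{j=k_i}^{k_{i+1}}\abs{I_j}\le7\Lambda\,2^{l/4}\delta_i .
\]
The lower bound implies
\begin{equation}\label{eq:cost}
C_{\eta/8}G_i\le C_{\eta/8}\beta^{-1}\Phi(R_{i+1},\delta_{i+1})=H_{i+1}/3 .
\end{equation}
The upper bound implies
\[
G_i\Bigl(\frac{\tau_i}{D_i}\Bigr)^2=\frac{2^{m'l}}{M^2}\Bigl(\frac{\delta_i}{D_i}\Bigr)^{2+\frac1{m-1}}\frac{H_i}\Gamma\ge\frac{2^{l/4}}{(7\Lambda)^3M^2\Gamma}\,H_i .
\]
Similarly, $H_{i+1}\ge2^{3l/4}\Lambda^{-1}H_i$. We fix $N$ so large that
\begin{equation}\label{eq:gain}
c\,G_i(\tau_i/D_i)^2\ge3H_i\qquad\text{and}\qquad H_{i+1}\ge3H_i,
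\end{equation}
where $c$ is the constant in Lemma~\ref{lem:transfer}.

\emph{Step 3: Iteration.} We construct measures $h_i$ supported in $\overline{\BB(z_i,\varrho_i/2)}$ with $\norm{h_i}\le\ee^{H_i}$, and we write $u_i(t)\coloneqq U(t,s_i)h_i$. Let $h_1$ be the unit point mass at $z_1$. Given $h_i$, apply Lemma~\ref{lem:transfer} to $g=h_i$, with the times $s_{i+1}<s_i<s_i+\tau_i$ and the balls $\BB(z_{i+1},\varrho_{i+1}/2)\subseteq\BB(x,R_{i+1})$. By \eqref{eq:cost} and \eqref{eq:gain}, for large $K$ we obtain $h_{i+1}$ with
\begin{gather*}
\norm{h_{i+1}}\le C\ee^{H_{i+1}/3+H_i}\le\ee^{H_{i+1}},\\
\norm{u_{i+1}(s_i+\tau_i)-u_i(s_i+\tau_i)}_{\Ell^1}\le C\ee^{-2H_i}\le\ee^{-H_i}.
\end{gather*}
By \eqref{eq:tail} with $\varrho=0$, it follows that
\begin{equation}\label{eq:diff}
\norm{u_{i+1}(t)-u_i(t)}_{\Ell^p}\le C\tau_i^{-d/m}\ee^{-H_i},\qquad t\ge s_i+2\tau_i .
\end{equation}
For $t\in E_i$, the set $\Omega(t)$ has, up to a null set, distance at least $\varrho_i/2$ from the support of $h_i$. Also, $2\tau_i\le t-s_i\le3\tau_i$. So \eqref{eq:tail} and \eqref{eq:M} give
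\begin{equation}\label{eq:leak}
\norm{u_i(t)}_{\Ell^p(\Omega(t))}\le C\tau_i^{-d/m}\ee^{H_i-c_0\Phi(\varrho_i/2,3\tau_i)/2}\le C\tau_i^{-d/m}\ee^{-H_i}.
\end{equation}

\emph{Step 4: Conclusion.} Since $R_i,\Gamma\ge1$, we have $\delta_i^{-1}\le H_i^{m-1}$, and thus $\tau_i^{-d/m}\le(MH_i)^d$. In view of $H_i\ge3^{i-1}cK$, the sum $\Sigma\coloneqq\sum_i\tau_i^{-d/m}\ee^{-H_i}$ tends to zero as $K\to\infty$, uniformly in the funnel. Writing $u_n=u_i+\sum_{j=i}^{n-1}(u_{j+1}-u_j)$ and using \eqref{eq:diff} and \eqref{eq:leak}, we get
\[
\sup_{t\in E}\norm{u_n(t)}_{\Ell^p(\Omega(t))}\le C\Sigma,\qquad\norm{u_n(T)-u_1(T)}_{\Ell^p}\le C\Sigma .
\]
Furthermore, $\norm{u_1(T)}_{\Ell^p}=\norm{p_{T,s_1}}_{\Ell^p}\ge c$. To see this, test $p_{T,s_1}$ against a fixed Schwartz function whose Fourier transform is nonnegative and supported near the origin.

It remains to start the solution at time $0$. The function $u_n(s_n+\tau_n)$ lies in $\cS(\R^d)$, so it can be approximated in $\cS(\R^d)$ by functions with compactly supported Fourier transform. Each of these has the form $U(s_n+\tau_n,0)u_0$ with $u_0\in\cS(\R^d)$. The corresponding solutions approximate $u_n(t)$ in $\Ell^1\cap\Ell^\infty$, uniformly for $t\ge s_n+\tau_n$, and hence on $E\cup\{T\}$.
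\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For $n\in\N$, let $T_n$ be the set of times $t$ such that, for all $y\in\R^d$ and $\varrho\ge n$,
\[
\abs{\Omega(t)\cap\BB(y,\varrho)}=0\qquad\text{or}\qquad\abs{\Omega(t)\cap\BB(y,2\varrho)}\ge\abs{\BB(y,2\varrho)}/n .
\]
It suffices to test rational $y$ and $\varrho$, so $T_n$ is measurable. By the measure density condition, these sets increase to a set of full measure.

Suppose that $(\Omega(t))$ is not funnel-thick, and let $\eps\in(0,1)$ be a value for which Definition~\ref{defn:funnel}(c) fails. Choose $n\ge2$ with $\abs{T_n}\ge T-\eps/2$, and put $\rho\coloneqq1/n$. Then there is $\eta$ such that \eqref{eq:funnel} is violated by arbitrarily wide funnels. Take such a funnel of width at least $2n/\eta$, and let $P$ be the intersection of $T_n$ with the set in \eqref{eq:funnel}. Then $\abs P\ge\eps/2$.

For $t\in P$, some ball of radius $\eta R(t)$ in $\BB(x,R(t))$ meets $\Omega(t)$ with density less than $1/n$. The concentric ball of half this radius therefore meets $\Omega(t)$ in a null set. So Theorem~\ref{thm:holes} applies with $\eps/2$ and $\eta/2$. It shows that \eqref{eq:system} is not uniformly observable for any $p$ and $r$.
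\end{proof}

\subsection{A Single Set of Times}
We now show that Theorem~\ref{thm:main} has no counterpart for $E=[0,T]$. Let $d=2$, $T=1$, and $A_\nu\coloneqq-\partial_1^2-\nu\partial_2^2$. For $n\in\N$, put $x_n\coloneqq100^ne_1$ and $y_n\coloneqq x_n+4ne_2$. Given $\tau\in(0,1/4)$, define
\[
\Omega(t)\coloneqq\begin{cases}
\R^2\setminus\bigcup_n\BB(x_n,n),&0\le t\le\tau,\\
\emptyset,&\tau<t<1/2,\\
\R^2\setminus\bigcup_n\BB(y_n,\sqrt n),&1/2\le t\le1 .
\end{cases}
\]
All three sets satisfy the measure density condition.

\begin{prop}\label{prop:nogo}
There are $\tau$ and $\nu\in(0,1)$ such that \eqref{eq:obs} with $p=r=2$ and $E=[0,1]$ fails for $A_1$ and holds for $A_\nu$.
\end{prop}

\begin{proof}
\emph{The operator $A_1$.} Apply Lemma~\ref{lem:transfer} to the unit point mass $g$ at $y_n$, with the times $0<1/4<3/8$ and the balls $\BB(x_n,n/2)\subseteq\BB(x_n,5n)$. We obtain measures $h_n$ supported in $\overline{\BB(x_n,n/2)}$ with $\norm{h_n}\le C\ee^{Cn^2}$ and
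\[
\norm{U(t,0)h_n-p_{t,1/4}(\cdot-y_n)}_{\Ell^2}\le C\ee^{-cn^2},\qquad t\ge1/2 .
\]
Hence $\norm{U(1,0)h_n}_{\Ell^2}\ge c$ for large $n$, while the observation at times $t\ge1/2$ is at most $C\ee^{-cn}$. By \eqref{eq:tail}, the observation at a time $t\le\tau$ is at most $Ct^{-1}\ee^{Cn^2-cn^2/t}$. We fix $\tau$ so small that this tends to zero as $n\to\infty$, uniformly in $t\le\tau$. Convolving $h_n$ with a sufficiently narrow mollifier gives data in $\Ell^2$ with the same properties. So \eqref{eq:obs} fails.

\emph{The operator $A_\nu$.} In this part, all constants are independent of $\nu\in(0,1]$ and $n$. Let $u$ be a solution, and let $O$ denote the norm on the right-hand side of \eqref{eq:obs}. Choose $\chi_n\in\CC_{\mathrm c}^\infty(\BB(x_n,2n);[0,1])$ equal to $1$ on $\BB(x_n,n)$, with uniformly bounded first and second derivatives. With $(\nu_1,\nu_2)\coloneqq(1,\nu)$, we have
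\[
(\partial_t+A_\nu)(\chi_nu)=\sum_{j=1}^2\nu_j\bigl(u\,\partial_j^2\chi_n-2\partial_j(u\,\partial_j\chi_n)\bigr).
\]
Let $z_n$ be the solution with this right-hand side and zero initial value. The derivatives of $\chi_n$ are supported in $\Omega(t)$ for $t\le\tau$. So the energy estimate gives $\norm{z_n(t)}_{\Ell^2}\le CO$ for $t\le\tau$.

The function $\chi_nu-z_n$ solves the homogeneous equation. It equals $-z_n$ outside the vertical strip of width $4n$ centered at $x_n$. The heat equation on $\R$ is observable from $\R\setminus[-1,1]$ in time $t\le1$ with constant $C\ee^{C/t}$, see \cite[Remark~4.9]{BGST}. We rescale this estimate by the factor $2n$ and apply it after a Fourier transform in the second variable. This gives a constant $C_1$ with
\[
\norm{\chi_nu(t)}_{\Ell^2}\le C\ee^{C_1n^2/\tau}O,\qquad\tau/2\le t\le\tau .
\]

Choose $t_0\in[\tau/2,\tau]$ with $\norm{u(t_0)}_{\Ell^2(\Omega(t_0))}\le(2/\tau)^{1/2}O$, and let $W\coloneqq\bigcup_n\BB(y_n,\sqrt n)$. In the metric $\mathrm dx_1^2+\nu^{-1}\mathrm dx_2^2$, the distance $d_n$ between $\BB(x_n,2n)$ and $W$ is at least $\min\{n/\sqrt\nu,100^n/2\}$. Decompose $u(t_0)$ by means of the $\chi_n$ and use the Gaussian off-diagonal bound for the heat semigroup. For $t\in[1/2,1]$, this yields
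\[
\norm{u(t)}_{\Ell^2(W)}\le(2/\tau)^{1/2}O+CO\sum_n\ee^{C_1n^2/\tau-d_n^2/4}.
\]
The series converges if $\nu<\tau/(4C_1)$. Finally, $\norm{u(1)}_{\Ell^2}\le\norm{u(t)}_{\Ell^2(W)}+\norm{u(t)}_{\Ell^2(\Omega(t))}$ for $t\in[1/2,1]$. Integration over this interval gives \eqref{eq:obs}.
\end{proof}

\begin{rem}
A dilation of the second variable turns $A_\nu$ into $A_1$. So even for the heat equation, observability from a moving set with $E=[0,T]$ is not preserved under invertible linear maps of $\R^d$. Uniform thickness and mean thickness are preserved under such maps.
\end{rem}

\section{Observability for Non-autonomous Ornstein--Uhlenbeck Equations}\label{sec:OU}

Let $Q,B\in\Ell^\infty(0,T;\R^{d\times d})$, with $Q(t)$ symmetric and uniformly positive definite. We consider
\begin{equation}\label{eq:OU}
\dot u(t)=\tr\bigl(Q(t)\nabla^2u(t)\bigr)-\langle B(t)x,\nabla u(t)\rangle,\qquad u(0)=u_0\in\Ell^p(\R^d),
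\end{equation}
observed on the sets $\Omega(t)$. Let $S$ be the solution of $\dot S=BS$ with $S(0)=\mathrm{Id}$.

\begin{cor}\label{cor:OU}
Let $p,r\in[1,\infty]$. If $(S(t)^{-1}\Omega(t))$ is funnel-thick, then \eqref{eq:OU} is uniformly observable. The converse holds if almost every $\Omega(t)$ satisfies the measure density condition.
\end{cor}

\begin{proof}
The function $v(t,x)\coloneqq u(t,S(t)x)$ solves $\dot v=\tr(S^{-1}QS^{-\top}\nabla^2v)$, an equation covered by Hypothesis~\ref{hypo}. Observing $u$ on $\Omega(t)$ amounts to observing $v$ on $S(t)^{-1}\Omega(t)$, and the norms are comparable uniformly in $t$. Now apply Theorem~\ref{thm:main}.
\end{proof}

In particular, we obtain a necessary and sufficient condition for fixed observation sets, which need not be thick.

\begin{example}
Let $Q=B=\mathrm{Id}$ and $\Omega(t)=\omega\coloneqq\R^d\setminus\bigcup_n\BB(4^ne_1,\varrho_n)$, where $0<\varrho_n\le4^{n-1}$. Then \eqref{eq:OU} is uniformly observable if and only if $4^{-n}\varrho_n\to0$.

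Here we have to test the family $(\ee^{-t}\omega)$. If $4^{-n}\varrho_n$ is bounded below along a subsequence, the constant funnels with center $0$ and radius $2\cdot4^n$ contain a hole of comparable size at all times. Now suppose that $4^{-n}\varrho_n\to0$. A hole as in \eqref{eq:holes} satisfies $\varrho_n>\eta K/6$ and $\abs{\ee^{-t}4^ne_1-x}\le(1+6/\eta)\varrho_n$. For large $K$, this allows only large $n$, and only a number of them bounded in terms of $T$. Each contributes a set of times of measure at most $2\ee^T(1+6/\eta)4^{-n}\varrho_n$.
\end{example}

\begin{rem}
Corollary~\ref{cor:OU} does not cover the degenerate hypoelliptic equations of \cite{BEP,BGST}. Their kernels are anisotropic for small times, which suggests that the balls in Definition~\ref{defn:funnel} would have to be replaced by ellipsoids adapted to the operator.
\end{rem}

\end{document}
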